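# Ground states of open loop models by symmetrization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We write the ground state of the inhomogeneous crossing O(1) loop model on a strip as the average of one factorized vector over signed permutations. This gives a short proof of Di Francesco's formula for its components and of the accompanying sum rules. The same argument covers the non-crossing model, with no assumption on the degree.

## 1. Introduction

Ground states of O(1) loop models have interested combinatorialists since alternating sign matrix numbers were observed in them [1,2]. When loops may cross, degrees of algebraic varieties appear instead [3]. On a cylinder, Di Francesco and Zinn-Justin [4,5] proved several such observations by giving each column a spectral parameter and studying the resulting polynomial vector.

The strip was treated by Di Francesco [6]. His main result is a formula, recursive in the width, for the maximally crossing entry $\Psi_0$ of the crossing model. It determines the other entries and leads to a Pfaffian for their sum. His proof takes the formula as a guess and verifies the equations that the vector built from it must obey. The hardest are the stabilizer relations for $\Psi_0$, which need a long computation with divided differences. Ponsaing and Zinn-Justin [7] later constructed the polynomial vector geometrically, in greater generality, from multidegrees of Brauer loop schemes. The non-crossing results of [6] were conditional on a degree bound; that model was taken further in [8,9].

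Here we construct the whole vector first. The bulk and the left boundary give an action of a finite group, so their equations can be solved by averaging. A degree count then shows that the average also satisfies the equation of the right boundary. The formula for $\Psi_0$ follows by listing the linear factors of one polynomial. No stabilizer relation has to be checked and no geometry is used. The only facts about the models that we quote are the Yang–Baxter and unitarity relations.

Several ingredients are borrowed. The average is modelled on the definition of Hall–Littlewood polynomials [10]. Symmetrization with $R$-matrices occurs in shuffle algebras [11], and a shuffle algebra was related to the commuting scheme in [12]. The exchange and vanishing arguments, the combination $\Phi$ of Sect. 2.6 with its operator form, and the approach to the sum rules come from [4,5,6]. Reducing the size through a three-point vanishing condition follows Pasquier [13], and uniqueness in minimal degree, with both boundaries imposed, appears in [7]. What is new, to our knowledge, is formula (2.13) and the observation that one boundary forces the other.

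Section 2 treats crossing loops. We state the result in Sect. 2.1, set up the group action in Sect. 2.2 and construct the vector in Sect. 2.3. Sects. 2.4 and 2.5 identify it with the ground state, Sect. 2.6 derives the formula for $\Psi_0$, and Sect. 2.7 gives the sum rules. Section 3 treats non-crossing loops, and Section 4 concludes.

## 2. The crossing O(1) loop model on a strip

### 2.1. Transfer matrix and main result

Let $N=2n$; odd widths are treated at the end of Sect. 2.7. A link pattern is a pairing $\pi$ of the points $1,\dots,N$ by arches. Vectors are combinations $F=\sum_\pi F_\pi|\pi\rangle$, and we write $vF=\sum_\pi F_\pi$. Three operations act on patterns:

- $f_i$ exchanges the points $i$ and $i+1$;
- $e_i$ joins their partners and creates the arch $(i,i+1)$, a closed loop having weight 1;
- $\varphi_i$ inserts a new arch $(i,i+1)$ into a pattern of size $N-2$.

The $R$-matrix is

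$$\check R_i(u)=\frac{2(1-u)+u(1-u)f_i+2u\,e_i}{d(u)},\qquad d(u)=(1+u)(2-u).\tag{2.1}$$

It obeys the standard unitarity and Yang–Baxter relations (see e.g. [7, Sect. 2.1]):

$$\check R_i(u)\check R_i(-u)=1,\qquad \check R_i(u)\check R_{i+1}(u+u')\check R_i(u')=\check R_{i+1}(u')\check R_i(u+u')\check R_{i+1}(u).\tag{2.2}$$

By inspection, $\check R_i(u)$ commutes with $\check R_i(u')$, and

$$\check R_i(0)=1,\quad \check R_i(1)=e_i,\quad \check R_i(\infty)=f_i,\quad \check R_i(u)\varphi_i=\varphi_i,\quad v\check R_i(u)=v.\tag{2.3}$$

The substitution $u\to1-u$ exchanges the coefficients of $1$ and $e_i$ in (2.1) and preserves that of $f_i$. Since $\varphi_i=e_i\varphi_{i+1}$, $e_{i+1}\varphi_i=\varphi_{i+1}$ and $f_{i+1}\varphi_i=f_i\varphi_{i+1}$, we get $\check R_{i+1}(u+1)\varphi_i=\check R_i(-u)\varphi_{i+1}$, that is,

$$\check R_i(u)\check R_{i+1}(u+1)\varphi_i=\varphi_{i+1}.\tag{2.4}$$

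The transfer matrix of the strip is the double-row matrix [14]

$$T(t)=\mathrm{tr}_0\Big[\check R_0(t+z_1)\cdots\check R_{N-1}(t+z_N)\,\check R_{N-1}(t-z_N)\cdots\check R_0(t-z_1)\Big].\tag{2.5}$$

The bracket is a combination of diagrams with an extra strand labelled $0$, and $\mathrm{tr}_0$ closes that strand. The coefficients add up to 1, so $vT=v$. Our signs of spectral parameters are those that give the component relations of [6].

Let $\tau_i$ exchange $z_i$ and $z_{i+1}$, let $\partial_i=(z_i-z_{i+1})^{-1}(\tau_i-1)$, and put

$$a_{ij}=1+z_i-z_j,\quad b_{ij}=1-z_i-z_j,\quad c_{ij}=1+z_i+z_j,\quad \Theta_i=a_{i,i+1}(2\partial_i-\tau_i)\frac1{a_{i,i+1}},\tag{2.6}$$

$$Q=\prod_{j\in\{n,n+1\}}\ \prod_{k=1}^{n-1}a_{kj}\,b_{kj}\,a_{j,n+k+1}\,c_{j,n+k+1}.\tag{2.7}$$

Let $\pi_0$ be the pattern with arches $(i,n+i)$, and abbreviate $\Psi_{\pi_0}$ to $\Psi_0$.

**Theorem** (Di Francesco [6]). *The solutions of $T(t)\Psi=\Psi$ are the multiples of a vector $\Psi^{(N)}(z_1,\dots,z_N)$ whose entries are coprime polynomials, of total degree $4n(n-1)$ and of degree $4(n-1)$ in each variable. This vector is determined by $\Psi^{(2)}_0=1$,*

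$$\Psi_0^{(N)}=\Big(\Theta_1+\frac2{a_{1,n+1}}\Big)\cdots\Big(\Theta_{n-1}+\frac2{a_{n-1,n+1}}\Big)\Big[Q\;\Psi_0^{(N-2)}(z_1,\dots,z_{n-1},z_{n+2},\dots,z_N)\Big],\tag{2.8}$$

*and*

$$\Psi^{(N)}_{f_i\pi}=\Theta_i\Psi^{(N)}_\pi\qquad\text{if $\pi$ has no arch }(i,i+1).\tag{2.9}$$

*It satisfies the sum rules (2.20) and (2.21).*

### 2.2. Intertwining

Let $\tau_0$ and $\tau_N$ change the signs of $z_1$ and $z_N$ respectively. On vectors with rational entries, define

$$\sigma_0=\tau_0,\qquad \sigma_N=\tau_N,\qquad \sigma_i=\check R_i(\alpha_i)\,\tau_i,\quad \alpha_i=z_{i+1}-z_i\quad(0<i<N).\tag{2.10}$$

All these operators commute with $T(t)$. For $0<i<N$, two uses of the Yang–Baxter relation carry $\check R_i(\alpha_i)$ through the bracket in (2.5) and exchange $z_i$ with $z_{i+1}$. Next, $T$ is even in $z_N$ because its two middle factors commute. Finally, it is even in $z_1$ because $\mathrm{tr}_0(xMy)=\mathrm{tr}_0(yMx)$ for $x,y\in\{1,e_0,f_0\}$ and any diagram $M$ on the strands $1,\dots,N$. Indeed, both sides equal $M$ if $x$ or $y$ is $1$. If $\{x,y\}=\{e_0,f_0\}$, both equal $M$ with its upper and lower endpoints at site 1 exchanged.

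Moving the $\tau$'s to the right, and using $\check R_0(0)=1=\mathrm{tr}_0\check R_0(u)$, we also find

$$\sigma_0\sigma_1\cdots\sigma_N\sigma_{N-1}\cdots\sigma_1=\check R_1(z_1+z_2)\cdots\check R_{N-1}(z_1+z_N)\,\check R_{N-1}(z_1-z_N)\cdots\check R_1(z_1-z_2)=T(z_1).\tag{2.11}$$

We therefore look for a vector fixed by every $\sigma_i$, leaving $\sigma_N$ aside at first.

Let $G_m=\langle\tau_0,\dots,\tau_{m-1}\rangle$ be the group of signed permutations of $z_1,\dots,z_m$. As in [15], the operators $\sigma_0,\dots,\sigma_{N-1}$ satisfy the Coxeter relations of $G_N$. The relation $(\sigma_0\sigma_1)^2=(\sigma_1\sigma_0)^2$ says that $\check R_1(z_2+z_1)$ and $\check R_1(z_2-z_1)$ commute, and the other nontrivial relations are (2.2). We obtain an action $w\mapsto\sigma_w$, and invariance of a vector will refer to this action.

Call the forms $z_j\pm z_i$ with $i<j$ *positive roots*, and their opposites *negative roots*. Expanding along a reduced word gives

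$$\sigma_w=\check R_w\,w,\tag{2.12}$$

where $w$ acts on the variables only. The matrix $\check R_w$ is a product of factors $\check R_i(\beta)$, one for each positive root $\beta$ such that $w^{-1}\beta$ is negative. For $w\in G_m$, only indices $i<m$ occur. The poles of $\check R_w$ lie where a positive root equals $-1$ or $2$. Hence $\check R_w$ is regular at a generic point of each hyperplane $z_j=0$, $\beta=0$ or $\beta=1$, with $\beta$ positive.

**(P1)** *Let $F$ be a $G_m$-invariant polynomial vector, and let $\Pi_m=\prod_{i<j\le m}a_{ij}b_{ij}$.*

*(i) For $0<i<m$, the restriction of $F$ to $z_{i+1}=1+z_i$ lies in the image of $\varphi_i$.*

*(ii) If $\pi$ has no arch inside $\{1,\dots,m\}$, then $\Pi_m$ divides $F_\pi$.*

*(iii) If $F$ vanishes on $z_2=1+z_1$, then $\Pi_m$ divides every entry of $F$.*

Part (i) follows from $\check R_i(1)=e_i$. The factors of $\Pi_m$ are the forms $1-\beta$, with $\beta$ a positive root in $z_1,\dots,z_m$. Write $\beta=w\alpha_1$ with $w\in G_m$, and restrict $F=\check R_w\,wF$ to $\beta=1$. In case (iii), $wF$ vanishes there, hence so does $F$. In general $wF$ lies in the image of $\varphi_1$ there. This gives (ii), because the set of patterns having an arch inside $\{1,\dots,m\}$ is stable under $e_i$ and $f_i$ for $i<m$. ∎

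### 2.3. Solution by symmetrization

Let $\omega$ be the pattern with arches $(2k-1,2k)$. From now on $\Psi=\Psi^{(N)}$ denotes the vector

$$\boxed{\ \Psi^{(N)}=\frac1{(-16)^n\,n!}\sum_{w\in G_N}\sigma_w\big(g\,|\omega\rangle\big)\ }\tag{2.13}$$

where

$$g=\prod_{k=1}^n\frac{d(-z_{2k-1}-z_{2k})}{z_{2k-1}z_{2k}}\prod_{\substack{i<j\\ j\ne\omega(i)}}\frac{d(z_i-z_j)\,d(-z_i-z_j)}{z_i^2-z_j^2}.$$

It is $G_N$-invariant by construction. The numerator of $g$ is the product of the $d(-\alpha)$ over all positive roots $\alpha$ other than $\alpha_1,\alpha_3,\dots,\alpha_{N-1}$.

**(P2)** *The entries of $\Psi$ are coprime polynomials of total degree $N(N-2)=4n(n-1)$. The part of top degree of $\Psi_\pi$ is*

$$\Delta_\pi=(-1)^{\mathrm{cr}(\pi)}\prod_{\substack{i<j\\ j\ne\pi(i)}}(z_i^2-z_j^2),\tag{2.14}$$

*where $\mathrm{cr}(\pi)$ is the number of crossing pairs of arches.*

We first show that the denominators of the $R$-matrices cancel in each term. The vector $g|\omega\rangle$ is fixed by $\sigma_1,\sigma_3,\dots,\sigma_{N-1}$. Replacing $w$ by $w\tau_{2k-1}$ thus leaves its term unchanged, so we may assume that all the $w\alpha_{2k-1}$ are positive. If $\check R_i(\beta)$ is a factor of $\check R_w$, then $\alpha=-w^{-1}\beta$ is positive and $w\alpha$ is negative. Hence $\alpha$ is none of the $\alpha_{2k-1}$, and the numerator of $wg$ contains $d(-w\alpha)=d(\beta)$, as required.

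So $\Psi$ has at most simple poles, on the hyperplanes $z_j=0$ and $z_i=\pm z_j$. By invariance under $\sigma_0$, the residue on $z_1=0$ equals its opposite and so vanishes. The same holds on $z_1=z_2$, by invariance under $\sigma_1$ and $\check R_1(0)=1$. The identity $\Psi=\check R_w\,w\Psi$ carries this regularity to the other hyperplanes. Thus $\Psi$ is polynomial.

Now scale all the variables to infinity. Then $\sigma_i$ becomes $f_i\tau_i$ for $0<i<N$, so sign changes act on the variables alone, while permutations act on variables and points together. Moreover

$$g\sim(-1)^n\Delta_\omega\prod_{k=1}^n\Big(2+\frac{z_{2k-1}}{z_{2k}}+\frac{z_{2k}}{z_{2k-1}}\Big).$$

Summing over the $4^n$ sign changes gives $(-8)^n\Delta_\omega$. We have $\tau_i\Delta_\pi=\Delta_{f_i\pi}$, and each pattern is the image of $\omega$ under $2^nn!$ permutations. This proves (2.14).

Finally, each form $z_i\pm z_j$ is absent from some $\Delta_\pi$. The $\Delta_\pi$ are therefore coprime, and so are the $\Psi_\pi$. ∎

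### 2.4. Recursion relations

The following degree bound will give both uniqueness and the missing boundary relation.

**(P3)** *Let $N\ge4$, and let $F\ne0$ be a polynomial vector vanishing on $z_2=1+z_1$. If $F$ is $G_N$-invariant, then $\deg F\ge N(N-1)$. If $F$ is $G_{N-1}$-invariant, then $\deg F\ge N(N-2)$.*

The first claim is immediate from (P1)(iii). For the second, let $H$ be the homogeneous part of top degree of $F$, and choose $\pi$ with $H_\pi\neq0$. By (P1)(iii), $H_\pi$ is divisible by $\prod_{i<j<N}(z_i^2-z_j^2)$. Also, $H$ is invariant under the limiting action of $G_{N-1}$ described above. So $H_\pi$ is even in each of $z_1,\dots,z_{N-1}$, and symmetric in $z_i,z_j$ for each of the $n-1$ arches $(i,j)$ of $\pi$ that avoid $N$. For these arches the factor $z_i^2-z_j^2$ must occur twice. Hence

$$\deg F\ge(N-1)(N-2)+2(n-1)=N(N-2).\qquad∎$$

Call a vector *admissible* if it is polynomial, $G_N$-invariant and of degree at most $N(N-2)$.

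**(P4)** *Every admissible vector is a constant multiple of $\Psi^{(N)}$. For $N\ge4$, if $y_1,\dots,y_{N-2}$ denote the variables other than $z_i,z_{i+1}$ in their natural order, then*

$$\Psi^{(N)}\big|_{z_i=x,\ z_{i+1}=x+1}=p\;\varphi_i\Psi^{(N-2)}(y),\qquad p=\prod_{k=1}^{N-2}\big(y_k^2-(x-1)^2\big)\big(y_k^2-(x+2)^2\big).\tag{2.15}$$

We use induction on $n$. For $N=2$, admissible vectors are constant and $\Psi^{(2)}=|\omega\rangle$. Let $F$ be admissible with $N\geq 4$. By (P1)(i), its restriction to $z_i=x$, $z_{i+1}=x+1$ has the form $\varphi_iX_i(x,y)$. Invariance under $\sigma_i\sigma_{i+1}$ reads

$$F(\dots,y_i,x,x+1,\dots)=\check R_i(x-y_i)\check R_{i+1}(x+1-y_i)\,F(\dots,x,x+1,y_i,\dots).$$

By (2.4), $X_i=X$ is therefore independent of $i$. Taking $i=N-1$ shows that $X$ is $G_{N-2}$-invariant in $y$.

The vector $F(x,x+1,x+2,\dots)$ lies in the images of both $\varphi_1$ and $\varphi_2$. No pattern contains both arches, so this vector is zero. Thus $X$ vanishes at $y_1=x+2$ and at $y_1=x-1$. In the invariance relation $X=\check R_w\,wX$ the matrix does not involve $x$, so $X$ vanishes whenever some $\pm y_k$ takes one of these values. Hence $p$ divides $X$.

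The quotient $X/p$ is invariant, of total degree at most

$$N(N-2)-4(N-2)=(N-2)(N-4).$$

By induction, its coefficients as a polynomial in $x$ are multiples of $\Psi^{(N-2)}$. That vector already has degree $(N-2)(N-4)$, so $X=\kappa\,p\,\Psi^{(N-2)}$ with $\kappa$ constant.

For $F=\Psi^{(N)}$, comparison with the top-degree part $\Delta_\omega$ gives $\kappa=1$, which is (2.15). For general $F$, the admissible vector $F-\kappa\Psi^{(N)}$ vanishes on $z_2=1+z_1$, so it is zero by (P3). ∎

### 2.5. Symmetries and the eigenvector equation

**The right boundary.** The vector $\Psi$ is even in $z_N$. This is clear for $N=2$. For $N\ge4$, consider the polynomial vector $(\Psi-\tau_N\Psi)/z_N$. It is $G_{N-1}$-invariant, and it vanishes on $z_2=1+z_1$ by (2.15) and induction. Its degree is less than $N(N-2)$, so it is zero by (P3).

**The ground state.** Now $\Psi$ is fixed by $\sigma_0,\dots,\sigma_N$, hence by $T(z_1)$. At the point $t=z_1=\frac12$, $z_2=\dots=z_N=0$, Eq. (2.11) expresses $T$ as a product of matrices $\check R_i(\frac12)=(4+f_i+4e_i)/9$. This product is stochastic and dominates a positive multiple of $e_1e_3\cdots e_{N-1}$, which sends every pattern to $\omega$. A finite Markov chain with a state reachable from all states has a one-dimensional fixed space. Rank cannot increase under specialization, so the fixed spaces of $T(z_1)$ and $T(t)$ over $\mathbb C(t,z)$ have dimension at most one.

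Since $T(t)$ commutes with the product (2.11), it follows that $T(t)\Psi$ is proportional to $\Psi$. The factor is 1, because $vT=v$, and $v\Psi\ne0$ by (2.15) and induction. Thus $\Psi$ spans the solutions of $T(t)\Psi=\Psi$.

**Partial degrees.** Each term of (2.13) is $O(z_1^{2N-3})$ as $z_1\to\infty$, since $\check R$ is bounded at infinity. As $\Psi$ is even in $z_1$, its degree in $z_1$ is at most $2N-4=4(n-1)$. The identity $\Psi=\check R_w\,w\Psi$ transfers this bound to every variable, and (2.14) shows that it is attained.

**Reflection.** Reversing the order of the points and replacing $z_i$ by $-z_{N+1-i}$ exchanges $\sigma_i$ and $\sigma_{N-i}$. So (P1) also applies to the mirror image of $\Psi$. The *permutation sector* is the set of patterns in which every arch joins $\{1,\dots,n\}$ to $\{n+1,\dots,N\}$. For $\pi$ in this sector, (P1)(ii) with $m=n$ shows that

$$\Psi_\pi\ \text{ is divisible by }\ \prod_{i<j\le n}a_{ij}b_{ij}\prod_{n<i<j}a_{ij}c_{ij}.\tag{2.16}$$

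### 2.6. The formula for $\Psi_0^{(N)}$

Write the relation $\sigma_i\Psi=\Psi$ as $\tau_i\Psi=\check R_i(u)\Psi$, with $u=z_i-z_{i+1}$. If $\pi$ has no arch $(i,i+1)$, its $\pi$-component is $d(u)\,\tau_i\Psi_\pi=(1-u)(2\Psi_\pi+u\Psi_{f_i\pi})$. Equivalently,

$$(\tau_i-1)\frac{\Psi_\pi}{a_{i,i+1}}=\frac u{d(u)}\big(\Psi_\pi+\Psi_{f_i\pi}\big).\tag{2.17}$$

Solving for $\Psi_{f_i\pi}$ gives (2.9). Since the $f_i$ act transitively on patterns, $\Psi_0$ determines $\Psi$.

For $n\geq 2$, consider the following patterns of the permutation sector:

$$\rho=f_{n-1}\cdots f_1\pi_0,\qquad \rho_j=f_{n-1}\cdots f_{j+1}f_{j-1}\cdots f_1\pi_0\quad(1\le j<n).$$

The arches of $\rho$ are $(n,n+1)$ and $(k,n+1+k)$ for $k<n$. So $\rho$ is the image under $\varphi_n$ of the pattern $\pi_0$ of size $N-2$. In $\rho_j$, the arches $(n,n+1)$ and $(j,n+1+j)$ are replaced by $(j,n+1)$ and $(n,n+1+j)$. Put

$$\Phi=\Psi_\rho-2\sum_{j=1}^{n-1}\frac{\Psi_{\rho_j}}{a_{n,n+1}}.\tag{2.18}$$

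Each term is a polynomial by (P1)(i). We claim that

$$\Phi=Q\;\Psi_0^{(N-2)}(z_1,\dots,z_{n-1},z_{n+2},\dots,z_N).\tag{2.19}$$

Apart from $\rho$ itself, the patterns sent to $\rho$ by $e_n$ are the $\rho_j$ and the $f_n\rho_j$. The $\rho$-component of $\tau_n\Psi=\check R_n(u)\Psi$ is therefore

$$(\tau_n-1)\Psi_\rho=\frac{2u}{d(u)}\sum_j\big(\Psi_{\rho_j}+\Psi_{f_n\rho_j}\big).$$

By (2.17), this says that $\Phi$ is symmetric in $z_n$ and $z_{n+1}$.

By (2.16), $\Phi$ is divisible by $a_{kn}b_{kn}$ for $k<n$ and by $a_{n+1,l}c_{n+1,l}$ for $l>n+1$. The symmetry supplies the remaining factors of $Q$. Now $Q$ is monic of degree $2N-4$ in each of $z_n$ and $z_{n+1}$, which exhausts the partial degrees. So $\Phi/Q$ depends on neither variable.

To find $\Phi/Q$, set $z_n=x$, $z_{n+1}=x+1$ and take the coefficient of $x^{4N-8}$ in $\Phi$. The polynomials $\Psi_{\rho_j}/a_{n,n+1}$ have too small a degree to contribute. By (2.15), $\Psi_\rho$ contributes $\Psi_0^{(N-2)}$. This proves (2.19).

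It remains to express $\Psi_0$ through $\Phi$. Write $a_j=a_{j,n+1}$. The definition (2.6) gives $\Theta_j^2=1$ and $\Theta_ja_j=a_{j+1}\Theta_j-2$ for $j<n$. Moving $a_1$ to the left with this rule, and then using (2.9), we obtain

$$\Theta_{n-1}\cdots\Theta_1\,(a_1\Psi_0)=a_n\Psi_\rho-2\sum_j\Psi_{\rho_j}=a_n\Phi.$$

Hence

$$\Psi_0=(a_1^{-1}\Theta_1a_2)(a_2^{-1}\Theta_2a_3)\cdots(a_{n-1}^{-1}\Theta_{n-1}a_n)\,\Phi.$$

Since $a_j^{-1}\Theta_ja_{j+1}=\Theta_j+2/a_j$, this and (2.19) give (2.8). ∎

### 2.7. Sum rules

**The permutation sector.** The sum $W$ of the entries of $\Psi$ in this sector is

$$W=\prod_{i<j\le n}a_{ij}b_{ij}(1+c_{ij})(1+a_{ji})\prod_{n<i<j}a_{ij}c_{ij}(1+b_{ij})(1+a_{ji}).\tag{2.20}$$

To see this, write the right-hand side as

$$W_0=\prod_{i<j\le n}d(z_i-z_j)\,d(-z_i-z_j)\prod_{n<i<j}d(z_i-z_j)\,d(z_i+z_j).$$

For $0<i<N$ with $i\ne n$, the sector is stable under $f_i$ and disjoint from the image of $e_i$. Hence $\tau_iW=W\,d(-u)/d(u)$ with $u=z_i-z_{i+1}$, and $W_0$ obeys the same relation. Both are even in $z_1$ and $z_N$. So $W/W_0$ is even in every variable.

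As $W_0(z)$ and $W_0(-z)$ are coprime, $W/W_0$ has no pole, and it is constant because $\deg W_0=4n(n-1)$. To find the constant, take top-degree parts and set $z_{N+1-i}=z_i$ for all $i$. In (2.14) only the fully nested pattern survives, and both sides become $\prod_{i<j\le n}(z_i^2-z_j^2)^4$. ∎

**All components.** We have

$$v\Psi=\frac{\operatorname{Pf}(A_{ij})}{\prod_{i<j}A_{ij}},\qquad A_{ij}=\frac{z_i-z_j}{1-(z_i-z_j)^2}\;\frac{z_i+z_j}{1-(z_i+z_j)^2}.\tag{2.21}$$

Both sides are symmetric polynomials in the $z_i^2$, of degree at most $N(N-2)$ in $z$. On the left this follows from $v\check R_i=v$. The right side is an antisymmetric polynomial in the $z_i^2$ divided by their Vandermonde determinant, and each of its terms is a product of $\binom N2-n$ factors $1/A_{ij}$ of degree 2.

Both sides equal 1 for $N=2$. For $N\ge4$, set $z_1=x$, $z_2=x+1$. Only the terms of the Pfaffian containing $A_{12}$ survive, and

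$$\frac1{A_{1k}A_{2k}}=\big(z_k^2-(x-1)^2\big)\big(z_k^2-(x+2)^2\big).$$

By (2.15) and induction, the two sides agree on this hyperplane. By symmetry they agree on all $2N(N-1)$ hyperplanes $\pm z_i\pm z_j=1$. This number exceeds the degree, so they are equal. The Theorem is proved. ∎

**Odd width.** Identify patterns on $N-1$ points with patterns on $N$ points by joining the unpaired point to $N$. As $z_N\to\infty$, the two middle factors of (2.5) tend to $f_{N-1}^2=1$. So the coefficient of $z_N^{2N-4}$ in $\Psi^{(N)}$ is fixed by the transfer matrix of width $N-1$. It spans the fixed space by the Markov argument of Sect. 2.5, with $e_1e_3\cdots e_{N-3}$. Its entries are coprime by (2.14), as before. Its sum rules are the coefficients of $z_N^{2N-4}$ in (2.20) and (2.21).

## 3. The non-crossing O(1) loop model on a strip

### 3.1. Transfer matrix and intertwining

Patterns are now non-crossing, $q=e^{2i\pi/3}$, and

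$$\check R_i(u)=\frac{(q-u)+(1+q)(u-1)\,e_i}{qu-1}.\tag{3.1}$$

Spectral parameters become multiplicative in (2.2), (2.5), (2.10) and (2.11). Thus $\tau_0$ and $\tau_N$ invert $z_1$ and $z_N$, and the positive roots are $z_jz_i^{\pm1}$ for $i<j$. We have $\check R_i(1)=1$ and $\check R_i(q)=e_i$. The matrix is finite at $0$ and $\infty$, and its only pole is $u=1/q$. The substitution $u\to q/u$ exchanges its two coefficients, so (2.4) holds with $qu$ in place of $u+1$.

Sect. 2.2 therefore applies to Laurent polynomial vectors. In (P1) the restriction is to $z_{i+1}=qz_i$, and $a_{ij}b_{ij}$ is replaced by $(qz_i-z_j)(q^2z_iz_j-1)$.

### 3.2. Solution and recursion relations

Call a $G_N$-invariant Laurent polynomial vector admissible if all its exponents lie in $[1-n,n-1]$. Define, up to a constant to be fixed below,

$$\psi^{(N)}\propto\sum_{w\in G_N}\sigma_w\Big(M\prod_{\alpha>0}\frac{\alpha-q}{\alpha-1}\,|\omega\rangle\Big),\qquad M=\prod_{k=1}^n(z_{2k-1}z_{2k})^{k-1}.\tag{3.2}$$

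The poles cancel as in Sect. 2.3. All factors except $wM$ stay bounded when one variable tends to $0$ or $\infty$, or when all are scaled to infinity. So $\psi=\psi^{(N)}$ is admissible, of total degree at most $n(n-1)$.

The sum is not zero. Apply $v$ to it, divide by $M$, put $z_j=s^j$ and let $s\to\infty$. Only the stabilizer $G_2\times\langle\tau_3,\tau_5,\dots,\tau_{N-1}\rangle$ of $M$ contributes, with a factor $q$ for each positive root made negative. The limit is $2(1+q)^{n+1}\neq0$.

Property (P3) has a simple replacement. For $N\ge4$, let $F$ be $G_{N-1}$-invariant, with exponents in $[1-n,n-1]$, and suppose it vanishes on $z_2=qz_1$. By (P1)(iii), it has $2(N-2)>2(n-1)$ nonzero roots as a function of $z_1$. Hence $F=0$.

Write $[z]=z+1/z$. In the proof of (P4), the restriction $X$ now vanishes at $y_k^{\pm1}=q^2x$, so it is divisible by $p=\prod_k([y_k]-[q^2x])$. Counting exponents shows that $X/p$ is independent of $x$ and admissible of size $N-2$. By induction $X=\kappa\,p\,\psi^{(N-2)}$, and $\kappa=0$ forces $F=0$. So the admissible vectors form a line, and we can normalize by $\psi^{(2)}=|\omega\rangle$ and

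$$\psi^{(N)}\big|_{z_i=x,\ z_{i+1}=qx}=p\;\varphi_i\psi^{(N-2)}(y).\tag{3.3}$$

By (3.3) and induction, $\psi-\tau_N\psi$ vanishes on $z_2=qz_1$, so it is zero. The argument of Sect. 2.5 then shows that $\psi$ spans the fixed space of $T(t)$. One uses the point $t=z_1=-q^2$, $z_2=\dots=z_N=1$, where $\check R_i(-q^2)=(1+e_i)/2$.

Put $\Psi=(z_1\cdots z_N)^{n-1}\psi$. This vector is polynomial, of total degree at most $3n(n-1)$ and partial degrees at most $2(n-1)$. Its fully nested entry is

$$\prod_{i<j\le n}(qz_i-z_j)(q^2z_iz_j-1)\prod_{n<i<j}(q^2z_j-z_i)(qz_iz_j-1).\tag{3.4}$$

Indeed, (P1)(ii) and its mirror image give these factors, they exhaust the degree, and (3.3) fixes the constant. (The closed product displayed in [6, Sect. 3.3] has the zeros $z_iz_j=q$ and $z_iz_j=q^2$ interchanged; the factors derived just before it agree with ours.)

An irreducible factor common to all entries would divide both (3.4) and $v\psi$. By symmetry $v\psi$ would then vanish on $z_2=qz_1$, contradicting (3.3). So $\Psi$ is the coprime ground state, and its degrees are the values $3n(n-1)$ and $2(n-1)$ assumed in [6].

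### 3.3. Sum rule

Let

$$\eta(x,y)=\frac{(x^2+xy+y^2)(1+xy+x^2y^2)}{x^2y^2}=([y]-[qx])([y]-[q^2x]),$$

a symmetric quadratic polynomial in $[x]$ and $[y]$. Then

$$v\psi=\frac{\prod_{i,j=1}^n\eta(z_i,z_{n+j})}{\prod_{i<j\le n}([z_i]-[z_j])([z_{n+i}]-[z_{n+j}])}\ \det\Big(\frac1{\eta(z_i,z_{n+j})}\Big)_{1\le i,j\le n},\tag{3.5}$$

$$(v\psi)^2=\frac{\operatorname{Pf}(B_{ij})}{\prod_{i<j}B_{ij}},\qquad B_{ij}=\frac{[z_j]-[z_i]}{\eta(z_i,z_j)}.\tag{3.6}$$

Since $[z_j]-[z_i]=(z_i-z_j)(1-z_iz_j)/(z_iz_j)$, these are the formulas of [6] for $v\Psi$ and its square.

Both hold for $n=1$, and we proceed by induction. The sum $v\psi$ is a symmetric polynomial in the $[z_i]$. The two sides of (3.5) are polynomials of degree at most $n-1$ in $[z_1]$. At $z_1=x$, $z_{n+1}=qx$, only the terms containing the $(1,1)$ entry of the matrix survive. Using

$$\frac{\eta(x,y)}{[y]-[qx]}=\frac{\eta(qx,y)}{[y]-[x]}=[y]-[q^2x],\tag{3.7}$$

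we see that the right side reduces to $p$ times its value in size $N-2$. So does the left side, by (3.3). By symmetry in $z_{n+1},\dots,z_N$, the two sides agree at $n$ values of $[z_1]$, and are equal.

Likewise, both sides of (3.6) are symmetric polynomials in the $[z_i]$, of degree at most $N-2$ in $[z_1]$. By (3.3) and (3.7), both reduce with the factor $p^2$ at $z_2=qz_1$. They therefore agree at $N-1$ values of $[z_1]$, and are equal. ∎

## 4. Conclusion

In both models, the exchange relations and a single boundary already determine the ground state among vectors of small enough degree. These relations define an action of a finite group, so existence reduces to finding a vector with a nonzero polynomial average. We have not examined whether such averages also produce the solutions of [7] for other loop weights and boundary conditions.
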